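\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\TT}{\mathbb{T}^d}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\one}{\mathbf{1}}

\title{Cutoff at the Metastable State for the Contact Process on a Random Regular Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how long the supercritical contact process on a random $d$-regular graph with $n$ vertices takes to reach its metastable state. For every $d\ge3$ and every infection rate above the survival threshold of the $d$-regular tree, the process conditioned on survival converges to its quasi-stationary distribution with cutoff in total variation. The worst-case mixing time is asymptotic to $(\frac1{c_\lambda}+\frac1{2\gamma_\lambda})\log n$ and is attained from every single vertex. From full occupancy it is asymptotic to $\frac1{2\gamma_\lambda}\log n$. Here $c_\lambda$ is the growth rate of the process on the tree, and $\gamma_\lambda$ is the decay rate of the probability of a late extinction there.
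\end{abstract}

\section{Introduction}

In the contact process with infection rate $\lambda$ on a graph $G=(V,E)$, each infected vertex heals at rate $1$ and transmits the infection along each incident edge at rate $\lambda$. We write $\xi^A_t$ for the infected set at time $t$ when $\xi_0^A=A$. See \cite{Liggett} for background.

On a finite graph the infection dies out, but it may first spend a very long time in a state that looks stationary. The description of metastability in \cite{CGOV} has two parts. The process relaxes quickly to a metastable state, and it leaves that state at a nearly exponential time. The second part has been proved on many graphs; see for instance \cite{Schonmann,Mountford,SV}. This paper is about the first. If $G$ is finite and connected, there is a unique \emph{quasi-stationary distribution} $\pi_G$, that is, a law on nonempty sets which is unchanged by running the process and conditioning on survival. We ask when the total variation distance
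\[
d_A(t)=\big\|\PP_G(\xi^A_t\in\cdot\mid\xi^A_t\ne\emptyset)-\pi_G\big\|_{\rm TV}
\]
becomes small.

Let $G\sim\mathcal G(n,d)$ be a uniform $d$-regular graph on $n$ vertices, with $d\ge3$. Let $\zeta_t$ be the contact process on the $d$-regular tree $\TT$ started from the root $O$, and let $\lambda_1$ be its survival threshold. The extinction time on $G$ is logarithmic in $n$ for $\lambda<\lambda_1$ and exponential for $\lambda>\lambda_1$ \cite{MV,Su}. In the second case Su \cite{Su} proved that, divided by its mean, it converges to an exponential law. For $\lambda>\lambda_1$ the mean of $|\zeta_t|$ grows like $e^{c_\lambda t}$ with $c_\lambda>0$. Lalley and Su \cite{LS} showed that the density of a surviving epidemic started at a typical vertex of $G$ jumps from zero to its equilibrium value at time $(1+o(1))c_\lambda^{-1}\log n$. Later work approaches the metastable state through its density or through the stationary process on the tree \cite{JLM,FJ}. These results do not locate the time at which the law of the whole configuration approaches $\pi_G$. To our knowledge, total variation cutoff for such epidemics has been proved in the supercritical regime only for mean-field models, such as that of \cite{HLR}.

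The answer involves a second constant of the tree,
\begin{equation}\label{gamma}
\gamma=\gamma_\lambda=-\lim_{t\to\infty}\frac1t\log\PP(|\zeta_t|=1).
\end{equation}
Proposition \ref{rate} shows that $0<\gamma<\infty$, and that $\gamma$ is also the decay rate of the probability that $\zeta$ dies out after time $t$. By duality, it is the rate at which the density on the tree, started from full occupancy, approaches its limit.

From now on $d\ge3$ and $\lambda>\lambda_1$ are fixed. A statement holds for \emph{typical} $G$ if its probability under $\mathcal G(n,d)$ tends to $1$. Constants $c,C>0$ may depend on $d,\lambda,\varepsilon$ and may change from line to line. Error terms are uniform over typical graphs and over the vertices and sets involved. A quantity is \emph{negligible} if it is $O(n^{-a})$ for every $a$. We drop the subscript from $\PP_G$ when no confusion is possible.

Our main results are the following two theorems.

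\begin{Theorem}\label{worst}
Let $\theta=\frac1{c_\lambda}+\frac1{2\gamma}$ and $0<\varepsilon<\theta$. For typical $G$,
\[
\max_{A\ne\emptyset}\ \sup_{t\ge(\theta+\varepsilon)\log n}d_A(t)=o(1),
\qquad
\min_{x\in V}\ \inf_{t\le(\theta-\varepsilon)\log n}d_{\{x\}}(t)=1-o(1).
\]
\end{Theorem}

\begin{Theorem}\label{full}
Let $0<\varepsilon<\frac1{2\gamma}$. For typical $G$,
\[
\sup_{t\ge(\frac1{2\gamma}+\varepsilon)\log n}d_V(t)=o(1),
\qquad
\inf_{t\le(\frac1{2\gamma}-\varepsilon)\log n}d_V(t)=1-o(1).
\]
\end{Theorem}

Thus the transition of \cite{LS} is not the mixing time. When the density first reaches its equilibrium value, a further time $\frac1{2\gamma}\log n$ is needed. We do not determine the width of the cutoff window.

The main difficulty is the factor $2$ in front of $\gamma$. Coupling gives only $\gamma^{-1}\log n$, because at time $\frac1{2\gamma}\log n$ about $\sqrt n$ vertices still remember the initial condition. The idea that this many can be hidden in the equilibrium fluctuations comes from the information percolation method of Lubetzky and Sly \cite{LuSly1,LuSly2} for the Ising model. Their method uses that typical backward histories die out quickly. Here a positive fraction of the histories spread over the whole graph, the process is not reversible, and there is no formula for $\pi_G$. We instead resample one long-lived history at a time. We show that the resulting disturbance passes through a bottleneck, at which the local noise can imitate it at a cost $n^{o(1)}$. A variance bound for that noise then gains the factor $\sqrt n$.

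Sections 2--4 contain estimates on growth, on small backward histories, and on the meeting of large sets. Section 5 contains the main argument. The theorems are proved in Section 6.

\section{Exponential growth}

In this section we show that small infected sets grow, uniformly on a typical graph, and we study $\gamma$. We use two known results. Let $\eta_t$ be the contact process started from $O$ on the tree obtained from $\TT$ by keeping only one of the $d$ branches at $O$.

\begin{Theorem}[\cite{MS,MSZ} and {\cite[Proposition 2.2]{LS}}]\label{tree}
There is $c_\lambda>0$ such that $ce^{c_\lambda t}\le\EE|\eta_t|\le\EE|\zeta_t|\le Ce^{c_\lambda t}$ for all $t\ge0$.
\end{Theorem}

\begin{Theorem}[{\cite[Theorem 4.16]{HLW}}]\label{sparse}
For every $\beta>0$ there is $\alpha>0$ such that, in a typical $G$, every set $S$ with $|S|\le\alpha n$ spans at most $(1+\beta)|S|$ edges.
\end{Theorem}

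We also use that a typical $G$ is connected, and that $\mathcal G(n,d)$ is the configuration model conditioned on an event of probability at least $c$ \cite{Wormald}.

The next lemma is a version of the free branch argument of \cite{MV,Su} that applies to small sets as well as large ones.

\begin{Lemma}\label{step}
Let $0<\varepsilon<c_\lambda$. There are $T,M,\alpha>0$, with $g:=e^{(c_\lambda-\varepsilon)T}\ge2$, such that the following holds for all finite nonempty $A\subset\TT$, and in a typical $G$ for all nonempty $A$ with $|A|\le\alpha n$.
\begin{enumerate}
\item[(a)] The set $A$ has at least $|A|/2$ neighbors outside $A$.
\item[(b)] Start the process from $A$ and confine it to the $M$-neighborhood of $A$. Its size at time $T$ dominates a sum of $\lceil|A|/2d\rceil$ independent copies of a fixed bounded nonnegative variable with mean at least $4dg$. In particular, this size is at least $g|A|$ with probability at least $1-e^{-c|A|}$.
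\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\Delta_M$ be the ball of radius $M$ about $O$ in the one-branch tree. By Theorem \ref{tree} we can choose $T$, and then $M\ge1$, so that $g\ge2$ and the process on $\Delta_M$ started from $O$ has mean size at least $4dg$ at time $T$.

Let $k=|A|$ and let $S$ be the $M$-neighborhood of $A$. Since $|S|\le d^{M+1}k$, Theorem \ref{sparse} shows that for small $\alpha$ the set $S$ spans at most $|S|+k/4$ edges. On $\TT$ this is automatic. A breadth-first forest of $S$ with root set $A$ has $|S|-k$ edges, so $S$ has at most $5k/4$ other edges.

There are $dk$ pairs $(x,e)$ with $x\in A$ and $e$ an edge at $x$. Call such a pair spoiled if $e$ is not in the forest, or if the subtree hanging from $x$ through $e$ contains an endpoint of a non-forest edge of $S$. Each non-forest edge spoils at most two pairs. So at least $dk-5k/2\ge k/2$ pairs are unspoiled, which gives (a).

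For an unspoiled pair, every vertex of the subtree at depth less than $M$ has $d-1$ children. Hence $x$ and the subtree form a copy of $\Delta_M$. Choosing one pair for each available $x$ gives at least $k/2d$ disjoint copies rooted in $A$. Run the process separately on these copies. Hoeffding's inequality gives the last assertion.
\end{proof}

The following scales are used throughout:
\[
\begin{gathered}
m=\lceil\log^2n\rceil,\qquad \Lambda=\lceil\log^5n\rceil,\qquad \ell=\lceil\log^{1/4}n\rceil,\\
J=\lceil\log^{9/10}n\rceil,\qquad K=\lceil(\log\log n)^3\rceil,\qquad r=\lceil10\log\log n\rceil .
\end{gathered}
\]
Note that $JK=o(\log n)$, while $e^{-cJ\sqrt\ell}$ is negligible.

\begin{Corollary}\label{grow}
The following hold on $\TT$ and on a typical $G$.
\begin{enumerate}
\item[(a)] Let $1\le k\le m$ and $|A|\ge k$. With probability at least $1-e^{-ck}$, we have $|\xi^A_t|\ge ck$ for all $t\le n$, and $|\xi^A_t|>\Lambda$ for $C\log\log n\le t\le n$. On $\TT$ the restriction $t\le n$ can be dropped.
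\item[(b)] For $t\ge K$, $\ \PP(0<|\xi^A_s|\le\Lambda\text{ for all }s\le t)\le\exp(-ct/\log\log n)$.
\item[(c)] If $|A|\le n^{3/4}$, the $r$-neighborhood of $A$ has at least $|A|\log^4n$ vertices.
\end{enumerate}
\end{Corollary}

\begin{proof}
Use Lemma \ref{step} with $\varepsilon=c_\lambda/2$. Put $k_j=\min(2^jk,\lfloor\sqrt n\rfloor)$ on $G$ and $k_j=2^jk$ on $\TT$. Given $k_j$ infected vertices at time $jT$, they produce at least $2k_j$ at time $(j+1)T$ with probability at least $1-e^{-ck_j}$. The same bound holds for the event that at least $e^{-T}k_j/2$ of them do not heal in between. By Harris's inequality both occur with probability at least $(1-e^{-ck_j})^2$. Multiplying over $j$ and decreasing $c$ gives (a).

For (b), apply (a) with $k=1$ in consecutive periods of length $C\log\log n$. For (c), iterate Lemma \ref{step}(a).
\end{proof}

Define
\[
\delta(t)=\PP(0<|\zeta_s|\le\Lambda\text{ for all }s\le t).
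\]

\begin{Proposition}\label{rate}
The limit \eqref{gamma} exists and lies in $(0,\infty)$. Moreover,
\begin{equation}\label{delta}
\delta(t)\le n^{o(1)}e^{-\gamma t}\qquad\text{for }t\le\gamma^{-1}\log n .
\end{equation}
If $\tau$ is the extinction time of $\zeta$, then $\PP(t<\tau<\infty)=e^{-\gamma t+o(t)}$.
\end{Proposition}

\begin{proof}
Let $u(t)=\PP(|\zeta_t|=1)$. We have $u(t+s)\ge u(t)u(s)$ and $u(t)\ge e^{-(1+\lambda d)t}$. So the limit exists and is finite, and $u(t)\le e^{-\gamma t}$.

By Lemma \ref{step}(b), for small $b>0$ and every finite nonempty $A\subset\TT$,
\[
\EE e^{-b|\xi^A_T|}\le e^{-2b|A|}\le e^{-b}e^{-b|A|}.
\]
Iterating on the event of survival gives $u(jT)\le e^{-bj}$. Thus $\gamma>0$.

For \eqref{delta} we may assume $t\ge JK$. Consider the times $t-jK$ for $1\le j\le J$. By Corollary \ref{grow}(a), the probability that the size exceeds $\ell$ at all these times and stays at most $\Lambda$ up to time $t$ is at most $e^{-c\ell J}$, which is negligible. A nonempty set of size at most $\ell$ becomes a singleton in one unit of time with probability at least $c^\ell$. Hence
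\[
\PP(1\le|\zeta_s|\le\ell)\le C^\ell u(s+1)\le C^\ell e^{-\gamma s}.
\]
Summing over the $J$ times proves \eqref{delta}.

Finally, with $n=\lceil e^{\gamma t}\rceil$, Corollary \ref{grow}(a) gives $cu(t)\le\PP(t<\tau<\infty)\le\delta(t)+e^{-cm}$.
\end{proof}

\section{Thin dual processes}

We use the graphical representation for all real times. The \emph{marks} of a vertex $x$ are its recovery marks and the infection arrows pointing to $x$. For an integer $s$, the dual process $\hat\xi^{w,s}_t$ is the set of $x$ joined to $(w,s)$ by an infection path starting at $(x,s-t)$. It is a contact process started from $w$, and
\[
w\in\xi^A_s\iff\hat\xi^{w,s}_s\cap A\ne\emptyset .
\]

A \emph{cell} is a set $\{x\}\times[i,i+1)$ with $i\in\mathbb Z$. Different cells carry independent marks. The \emph{volume} $\vol(t)$ of a dual process is the number of cells it enters during dual time $(0,t]$. The dual is \emph{thin} at time $t$ if $\vol(t)\le\Lambda$. It is \emph{acyclic} as long as the edges whose arrows it has used contain no cycle.

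The \emph{$k$-exploration} from $(w,s)$ follows the dual and reveals the marks of each cell on entry. It stops when the dual dies or its volume is about to exceed $k$. We sometimes also impose a time limit. Its \emph{trace} is the set of revealed cells, of which there are at most $k$. Given the trace and its marks, the other cells have their original law.

\begin{Lemma}\label{volume}
On $\TT$ and on a typical $G$:
\begin{enumerate}
\item[(a)] For $t\le\log^2n$, the probability that $\vol(t)>\Lambda/2$ while the size stays below $m$ up to time $t$ is negligible.
\item[(b)] $\PP(\vol(K)>\ell,\ \vol(2K)\le\Lambda)\le Ce^{-c\sqrt\ell}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
As long as the size is below $k$, the volume at time $t$ is dominated by $k\lceil t\rceil$ plus a Poisson variable of mean $\lambda dkt$. Taking $k=m$ gives (a). Taking $k=\lceil\sqrt\ell\,\rceil$ shows that on $\{\vol(K)>\ell\}$ the size reaches $\sqrt\ell$ by time $K$, up to an error $e^{-c\ell}$. Now apply Corollary \ref{grow}(a).
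\end{proof}

Next we bound the number of small duals that pass through a given cell.

\begin{Lemma}\label{column}
Let $G$ be any $d$-regular graph, $s$ an integer and $\kappa$ a cell.
\begin{enumerate}
\item[(a)] The expected number of $w$ such that $\hat\xi^{w,s}$ enters $\kappa$ at a time up to which it is acyclic and has volume at most $k$ is at most $k$.
\item[(b)] Let $H$ be an event defined by the sizes and volumes of a dual up to time $t$, which implies $\vol(t)\le k$. The expected number of $w$ such that $\hat\xi^{w,s}$ satisfies $H$, is acyclic up to time $t$, and enters $\kappa$ by that time, is at most $k\,\PP_{\TT}(H)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\phi:\TT\to G$ be a covering map and $\tilde w$ a lift of $w$. While the dual from $w$ is acyclic, it can be realized as the image of the dual from $\tilde w$, with the same size and volume.

Write $\kappa=\{z\}\times[i,i+1)$. The contribution of $w$ in (b) is at most
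\[
\sum_{\tilde z\in\phi^{-1}(z)}q\big(\operatorname{dist}(\tilde w,\tilde z)\big).
\]
Here $q(j)$ is the probability on $\TT$ that $H$ holds and the dual enters by time $t$ a given cell of the layer $[i,i+1)$ at distance $j$ from its starting vertex. As $w$ varies, the pairs $(w,\tilde z)$ at distance $j$ correspond to the nonbacktracking walks of length $j$ in $G$ that end at $z$. Their number is the size of a sphere of radius $j$ in $\TT$. So the sum over $w$ is at most the expected number of cells of that layer entered on $H$, which is at most $k\,\PP_{\TT}(H)$. The proof of (a) is the same, using the $k$-exploration.
\end{proof}

Let $\mathrm{Cyc}_w$ be the event that the $\Lambda$-exploration from $(w,s)$ is not acyclic. Its probability does not depend on $s$.

\begin{Lemma}\label{cycles}
For typical $G$ we have $\sum_w\PP(\mathrm{Cyc}_w)\le\Lambda^3$. Also, for all $t\ge3\log^{2/3}n$,
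\[
\sum_w\PP(\mathrm{Cyc}_w,\ \hat\xi^{w,s}\text{ is thin and nonempty at time }t)\le e^{-\sqrt{\log n}} .
\]
\end{Lemma}

\begin{proof}
Run the exploration in the configuration model, pairing a half-edge only when one of its arrows is used. At most $d\Lambda$ pairings are made, and each closes a cycle with conditional probability at most $2\Lambda/n$. So the first sum has mean at most $C\Lambda^2$, and Markov's inequality applies.

For the second sum, put $t'=\lceil\log^{2/3}n\rceil$ and $p=\exp(-ct'/\log\log n)$. If the first cycle is closed by time $t'$, apply Corollary \ref{grow}(b) after time $t'$. This part of the sum is at most $\Lambda^3p$. Otherwise the dual is acyclic, thin and nonempty at time $t'$, which has probability at most $\delta(t')\le p$, and it closes a cycle later. The sum over $w$ of the probabilities of this event has mean at most $C\Lambda^2p$. Markov's inequality finishes the proof.
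\end{proof}

Part (b) of the next lemma is a tree-graph bound in the spirit of \cite{AN}.

\begin{Lemma}\label{count}
Fix $s$ and an integer $k\ge1$. For each $w$, let $H_w$ be an event determined by the $k$-exploration from $(w,s)$, possibly with a time limit. Put $Z=\sum_w\one_{H_w}$.
\begin{enumerate}
\item[(a)] If $k=\Lambda$ and $G$ is typical, then $\operatorname{Var}Z\le2\Lambda^3n$.
\item[(b)] If each exploration is acyclic on $H_w$ and $\EE Z\le k^2$, then $\PP(Z>4k^3)\le e^{-k}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Suppose that some explorations have been revealed, and let $U$ be the union of their traces. Resample the marks in $U$. The exploration from a new vertex $w$ in the resampled marks is independent of what was revealed. It agrees with the true exploration up to and including its first entry into $U$.

For (a), let $U$ be the trace from $v$. The covariance of $\one_{H_v}$ and $\one_{H_w}$ is at most the probability that the resampled exploration from $w$ enters $U$. By Lemmas \ref{column}(a) and \ref{cycles}, the sum of these probabilities over $w$ is at most $\Lambda^2+\Lambda^3$.

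For (b), reveal $j$ explorations, so that $|U|\le jk$. If $H_w$ holds, then the resampled exploration either satisfies $H_w$ or enters $U$ while acyclic. By Lemma \ref{column}(a), the conditional expected number of further such $w$ is at most $k^2+jk^2$. Hence
\[
\EE[Z(Z-1)\cdots(Z-k+1)]\le(k^3)^k .
\]
On $\{Z>4k^3\}$ each factor on the left exceeds $ek^3$.
\end{proof}

\section{Dense sets}

Call a random set $A\subset V$, independent of the graphical representation, \emph{dense} if
\[
\PP(\xi^B_s\cap A=\emptyset)\le\exp(-\log^{5/4}n)\qquad\text{whenever }|B|\ge m\text{ and }0\le s\le\log^2n .
\]
By Corollary \ref{grow}(a), the set $V$ is dense. Lemma \ref{volume}(a) and the strong Markov property give the following.

\begin{Lemma}\label{fat}
Let $A$ be dense and $s\le\log^2n$. The probability that a given dual process is not thin at time $s$ and misses $A$ at that time is negligible.
\end{Lemma}

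We now show that every large epidemic becomes dense within time about $c_\lambda^{-1}\log n$. The collision argument follows the idea of \cite{LS}, but we need a much smaller error probability and uniformity in the initial set.

\begin{Proposition}\label{meet}
Let $\varepsilon>0$. For typical $G$, the set $\xi^A_t$ is dense whenever $|A|\ge m$ and $(\frac1{c_\lambda}+\varepsilon)\log n\le t\le\log^2n$.
\end{Proposition}

\begin{proof}
Put $m'=\lceil\log^{3/2}n\rceil$. We find a time $t'\le(\frac1{c_\lambda}+\varepsilon)\log n$ such that, for typical $G$,
\begin{equation}\label{miss}
\PP(\xi^A_{t'}\cap B=\emptyset)\le e^{-cm'}\qquad\text{whenever }|A|=|B|=m'.
\end{equation}
This suffices by duality. Indeed, by Corollary \ref{grow}(a), a set of size $m$ keeps size at least $m'$ during any excess time, up to an error $e^{-cm}$.

Fix a small $\beta>0$, and take $T,M,g$ from Lemma \ref{step} with $\beta$ in place of $\varepsilon$. Put
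\[
b=\lceil n^{1/2+\beta}\rceil,\qquad i=\lceil\log_gb\rceil,\qquad t'=2iT+1 .
\]
For small $\beta$, the time $t'$ satisfies the required bound.

Let $A_0=A$. Given $A_j$, run the process from $A_j$ during $[jT,(j+1)T]$, confined to the $M$-neighborhood of $A_j$. Let $A_{j+1}$ be the result, reduced to its first $b$ vertices if it is larger. Define $B_0=B,B_1,\dots,B_i$ in the same way, running backward from time $t'$. By Lemma \ref{step}(b), on a typical $G$ we have $|A_i|=|B_i|=b$ except with probability $e^{-cm'}$.

Now perform this construction in the configuration model, with the arrows attached to half-edges. Reveal the edges at all vertices in the $M$-neighborhoods of the sets $A_j$ and $B_j$. These edges touch at most $Cb\log n$ vertices, and the remaining pairing is uniform.

Suppose that $|A_i|=|B_i|=b$ and that Corollary \ref{grow}(c) holds for the graph. Then at least $b$ untouched vertices lie within distance $r$ of $A_i$. A shortest path to such a vertex leaves the revealed graph through an unpaired half-edge, and each half-edge serves at most $d^r$ vertices. So at least $bd^{-r}$ unpaired half-edges are joined to $A_i$ by revealed paths of length less than $r$. The same holds for $B_i$. This conclusion is an event of the revealed graph.

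On that event, choose disjoint sets of $b'=\lfloor bd^{-r}/2\rfloor$ such half-edges for $A_i$ and for $B_i$. Pair the first set one half-edge at a time. The number of edges between the two sets dominates a binomial variable with $\lfloor b'/2\rfloor$ trials and success probability $b'/(2dn)$. Its mean is $n^{2\beta-o(1)}$, so it exceeds $n^\beta$ except with probability $e^{-n^\beta}$.

Since $d^r=n^{o(1)}$, these edges give $n^{\beta-o(1)}$ vertex-disjoint paths from $A_i$ to $B_i$, each of length at most $2r+1$. Each path independently carries the infection during the unused interval $[iT,iT+1]$ with probability at least $(c/r)^{2r+1}=n^{-o(1)}$.

Thus, averaged over $G\sim\mathcal G(n,d)$, the probability that Corollary \ref{grow}(c) holds, $|A_i|=|B_i|=b$, and $\xi^A_{t'}$ misses $B$ is at most $Ce^{-n^{\beta/2}}$. There are at most $n^{2m'}$ pairs $(A,B)$. Markov's inequality and a union bound give \eqref{miss}.
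\end{proof}

\section{Loss of memory}

This section proves the main estimate.

\begin{Proposition}\label{forget}
Let $0<\varepsilon<\frac1{2\gamma}$ and $t=\lceil(\frac1{2\gamma}+\varepsilon)\log n\rceil$. For typical $G$, uniformly over dense sets $A$,
\[
\big\|\PP(\xi^A_t\in\cdot)-\PP(\xi^V_t\in\cdot)\big\|_{\rm TV}=o(1).
\]
\end{Proposition}

Fix a dense set $A$ and a function $f$ on subsets of $V$ with $|f|\le1$. Put $F_s(B)=\EE f(\xi^B_{t-s})$ for deterministic $B$. Define
\[
s_0=t-J(2K+1)-1,\qquad s_j=s_0+j(2K+1)\quad(1\le j\le J),\qquad h=e^{-\sqrt\ell}.
\]
By \eqref{delta},
\begin{equation}\label{small}
\delta:=\delta(s_0)\le n^{-1/2-\varepsilon\gamma+o(1)} .
\end{equation}

We first separate a long-lived dual from its surroundings. Let $\omega$ and $\omega^*$ be independent graphical representations, independent of $A$. For $v\in V$, let $C_v$ be the trace of the $\Lambda$-exploration from $(v,s_0)$ in $\omega^*$, with time limit $s_0$. Let $R_v$ be the event that this dual is thin, nonempty and still acyclic at dual time $s_0$.

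Let $\omega^v$ agree with $\omega^*$ on $C_v$ and with $\omega$ elsewhere. Then $\omega^v$ is again a graphical representation independent of $A$, and its exploration from $(v,s_0)$ is the one in $\omega^*$. By Lemma \ref{column}(b), for every set $I$ of at most $\Lambda$ cells,
\begin{equation}\label{overlap}
\sum_v\PP(R_v,\ C_v\cap I\ne\emptyset)\le\Lambda^2\delta .
\end{equation}

For $s\ge s_0$, let $\mathcal F_s$ be generated by $A$, by $\omega^*$, and by the marks of $\omega$ up to time $s$. For each $v$, let $B_v$ be any $\mathcal F_{s_0}$-measurable set which equals either $A$, or $A\cup\{u\}$ for some $u\in\hat\xi^{v,s_0}_{s_0}(\omega^*)$. Working on $R_v$ and suppressing $v$, write
\[
X_s=\xi^{B_v}_s(\omega^v),\qquad Y_s=\xi^A_s(\omega),\qquad D_s=X_s\,\triangle\,Y_s,\qquad \mathsf M_s=F_s(X_s)-F_s(Y_s).
\]
The process $Y$ does not depend on $v$ or on $\omega^*$. After time $s_0$ both processes use $\omega$, so $(\mathsf M_s)_{s_0\le s\le t}$ is a bounded martingale.

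Let $I(w,s)$ be the trace of the $\Lambda$-exploration from $(w,s)$ in $\omega$. For $1\le j\le J$, call $s_j$ \emph{ready} if the following conditions hold:
\begin{itemize}
\item $|D_{s_j}|\le4\ell^3$;
\item $I(w,s_j)\cap C_v\ne\emptyset$ for every $w\in D_{s_j}$;
\item every vertex is within distance $r$ of $Y_{s_j}$.
\end{itemize}
This event belongs to $\mathcal F_{s_j}$. When it occurs, join each vertex of $D_{s_j}$ to $Y_{s_j}$ by a shortest path, chosen by a fixed rule. Let $W_j$ be the set of vertices on these paths, and let $W_j^+$ consist of $W_j$ and its neighbors. Then $|W_j^+|\le C\ell^3r$. Call $s_j$ \emph{successful} if it is ready and the vertices of $W_j^+$ have no marks during $[s_j,s_j+h]$.

\begin{Lemma}\label{bottleneck}
We have $\sum_v\PP(R_v,\ \text{no }s_j\text{ is successful})\le n^{o(1)}\delta$, up to a negligible term.
\end{Lemma}

\begin{proof}
In this proof $s$ ranges over the integers in $[s_0,t]$. Let $\mathcal E_v$ be the event that, for some $(w,s)$, the $\Lambda$-exploration in $\omega$ is not acyclic and $I(w,s)$ meets $C_v$. Conditioning on $\omega$ and using \eqref{overlap} and Lemma \ref{cycles}, we get
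\[
\sum_v\PP(R_v\cap\mathcal E_v)\le(t+1)\Lambda^5\delta .
\]
It therefore suffices to show that, for fixed $v$, the probability of having no success on $R_v\setminus\mathcal E_v$ is negligible.

On $R_v$, the following hold for all $s$ outside an event of negligible probability.
\begin{enumerate}
\item[(i)] Every $w\in D_s$ has $I(w,s)\cap C_v\ne\emptyset$.
\item[(ii)] Every vertex is within distance $r$ of $Y_s$.
\item[(iii)] At most $\Lambda^4$ vertices $w$ have an acyclic $\Lambda$-exploration from $(w,s)$ in $\omega$ whose trace meets $C_v$.
\end{enumerate}
For (i), note that the duals from $(w,s)$ in $\omega$ and in $\omega^v$ agree until they enter $C_v$. If they do not enter it before real time $0$, they agree at that time and miss $B_v\setminus A$, so $w\notin D_s$. If $w\in D_s$, one of the two duals misses $A$. By Lemma \ref{fat} we may assume that it is thin, so the entry occurs within volume $\Lambda$.

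Statement (ii) follows from duality, the density of $A$, and Corollary \ref{grow}(c). For (iii), condition on $\omega^*$. The expected count is at most $\Lambda^2$ by Lemma \ref{column}(a), so Lemma \ref{count}(b) applies.

Suppose that (i)--(iii) hold and $\mathcal E_v$ fails. Then $|D_s|\le\Lambda^4$ for all $s$. Since $C_v$ lies before time $s_0$, the dual from any $(w,s)$ with $w\in D_s$ is thin and acyclic down to time $s_0$. It also meets $D_{s'}$ at every real time $s'\in[s_0,s]$, since otherwise $X$ and $Y$ would agree at $(w,s)$.

Put $a=s_j-2K$ and $b=s_j-K$. If $s_j$ is not successful, one of the following three events must therefore occur. All duals here start at time $s_j$ and use $\omega$.
\begin{itemize}
\item $|D_a|\le\Lambda^4$, and some dual is thin and acyclic down to real time $a$, meets $D_a$ at that time, and has $\vol(K)>\ell$.
\item $|D_b|\le\Lambda^4$, and more than $4\ell^3$ duals are acyclic down to real time $b$, meet $D_b$ at that time, and have $\vol(K)\le\ell$.
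\item The time $s_j$ is ready but not successful.
\end{itemize}

By Lemmas \ref{column}(b) and \ref{volume}(b), the first event has probability at most $C\Lambda^5e^{-c\sqrt\ell}$ given $\mathcal F_a$. In the second event, the expected number of such duals given $\mathcal F_b$ is at most
\[
\Lambda^4\,\ell\,\exp(-cK/\log\log n)\le1,
\]
by Lemma \ref{column}(b) and Corollary \ref{grow}(b). So that event has conditional probability at most $e^{-\ell}$, by Lemma \ref{count}(b). The third event has probability at most $Ch\ell^3r$ given $\mathcal F_{s_j}$.

The union of the three events belongs to $\mathcal F_{s_j+1}$. Since $a=s_{j-1}+1$, its probability given $\mathcal F_{s_{j-1}+1}$ is at most $e^{-c\sqrt\ell}$. The probability that it occurs for every $j$ is at most $e^{-cJ\sqrt\ell}$, which is negligible.
\end{proof}

At a successful time, the difference between $X$ and $Y$ can be imitated by a local change of the marks.

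\begin{Lemma}\label{surgery}
There are numbers $\iota_j(x)\ge0$, depending on $Y_{s_j}$ but not on $v$ or $\omega^*$, with $\sum_x\iota_j(x)^2\le1$, such that whenever $s_j$ is ready,
\[
\Big|\EE\big[\mathsf M_{s_j+h}\,\one\{s_j\text{ is successful}\}\mid\mathcal F_{s_j}\big]\Big|\le n^{o(1)}\sum_{x\in W_j^+}\iota_j(x).
\]
\end{Lemma}

\begin{proof}
All probabilities are conditional on $\mathcal F_{s_j}$. Write $W=W_j$ and $W^+=W_j^+$, and let $\omega_x$ denote the marks of $x$ during $[s_j,s_j+h]$. Then
\[
\psi:=F_{s_j+h}(Y_{s_j+h})
\]
is a function of the independent variables $\omega_x$. Reveal them in a fixed order, and write $\psi-\EE\psi=\sum_x\psi_x$ for the resulting martingale differences. Put $\iota_j(x)=\|\psi_x\|_2$. Then $\sum_x\iota_j(x)^2=\operatorname{Var}\psi\le1$.

If $x\notin W^+$, then $\psi_x$ has conditional mean zero given $(\omega_y)_{y\in W^+}$. By Cauchy--Schwarz, every event $S$ determined by these variables therefore satisfies
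\begin{equation}\label{influence}
\big|\EE[\psi\mid S]-\EE\psi\big|\le\PP(S)^{-1/2}\sum_{x\in W^+}\iota_j(x).
\end{equation}

Let $Q$ be the event that $W^+$ has no marks during the interval. Each component of $W$ contains a vertex of $Y_{s_j}$. So there is an ordered list of at most $|W|$ arrows inside $W$ which, starting from $Y_{s_j}$, infects all of $W$. Follow it by one recovery mark at each vertex of $W\setminus X_{s_j}$. Let $S$ be the event that the marks of $W^+$ during the interval are exactly these, in this order. Both $Q$ and $S$ have probability at least
\[
\Big(\frac{ch}{\ell^3r}\Big)^{C\ell^3r}=\exp\big(-O(\ell^{7/2}r)\big)=n^{-o(1)} .
\]

Give the vertices outside $W^+$ the same marks in the two cases. Then the process from $Y_{s_j}$ under $S$ and the process from $X_{s_j}$ under $Q$ have the same state at time $s_j+h$. On $W$ this holds by construction. On $W^+\setminus W$ both are frozen, and they agree because $D_{s_j}\subset W$. The remaining vertices have no neighbors in $W$, so they evolve identically.

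Consequently $\EE[F_{s_j+h}(X_{s_j+h})\mid Q]=\EE[\psi\mid S]$, and
\[
\EE[\mathsf M_{s_j+h}\one_Q]=\PP(Q)\big(\EE[\psi\mid S]-\EE[\psi\mid Q]\big).
\]
Apply \eqref{influence} to $S$ and to $Q$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{forget}]
Stop $\mathsf M$ at $s_j+h$, where $s_j$ is the first successful time, or at $t$ if there is none. Optional stopping and Lemma \ref{surgery} give, on $R_v$,
\[
|\mathsf M_{s_0}|\le n^{o(1)}\sum_{j=1}^J\EE\Big[\one\{s_j\text{ is ready}\}\sum_{x\in W_j^+}\iota_j(x)\Bigm|\mathcal F_{s_0}\Big]
+2\,\PP(\text{no success}\mid\mathcal F_{s_0}).
\]
If $s_j$ is ready and $x\in W_j^+$, then $I(w,s_j)$ meets $C_v$ for some $w$ within distance $r+1$ of $x$. Given $(A,\omega)$, the expected number of $v$ for which this and $R_v$ occur is at most $d^{r+2}\Lambda^2\delta$, by \eqref{overlap}. The numbers $\iota_j(x)$ are determined by $(A,\omega)$, and $\sum_x\iota_j(x)\le\sqrt n$. Summing over $v$ and using Lemma \ref{bottleneck} and \eqref{small}, we obtain
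\begin{equation}\label{key}
\sum_v\EE\big[\one_{R_v}|\mathsf M_{s_0}|\big]\le n^{-\varepsilon\gamma+o(1)} .
\end{equation}
This holds uniformly over the choices of the sets $B_v$.

Now consider the effect of adding one vertex to the initial set:
\[
\Gamma(A)=\sum_u\EE\big|F_{s_0}(\xi^{A\cup\{u\}}_{s_0})-F_{s_0}(\xi^A_{s_0})\big| .
\]
The difference for $u$ vanishes unless, for some $v$, the set $\hat\xi^{v,s_0}_{s_0}$ contains $u$ and misses $A$. Hence
\[
\Gamma(A)\le\sum_v\EE\Big[\one\{\hat\xi^{v,s_0}_{s_0}\cap A=\emptyset\}\sum_{u\in\hat\xi^{v,s_0}_{s_0}}\big|F_{s_0}(\xi^{A\cup\{u\}}_{s_0})-F_{s_0}(\xi^A_{s_0})\big|\Big].
\]
Duals that are not thin contribute a negligible amount, by Lemma \ref{fat}. Thin duals that are not acyclic contribute at most $2\Lambda e^{-\sqrt{\log n}}$, by Lemma \ref{cycles}.

Compute the rest of the $v$th term in the representation $\omega^v$. On $R_v$ there are at most $\Lambda$ values of $u$. Add and subtract $F_{s_0}(Y_{s_0})$ in each difference, and choose $B_v$ to maximize $|\mathsf M_{s_0}|$. The rest of the $v$th term is then at most $2\Lambda\,\EE[\one_{R_v}|\mathsf M_{s_0}|]$. By \eqref{key},
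\[
\Gamma(A)=o(1/\log n),
\]
uniformly in $f$ and in the dense set $A$.

Finally, let $A_q$ be obtained from $A$ by adding each vertex independently at rate $1$ up to time $q$. Each $A_q$ is dense, and
\[
\Big|\frac{d}{dq}\EE f(\xi^{A_q}_t)\Big|=\Big|\sum_u\EE\big[f(\xi^{A_q\cup\{u\}}_t)-f(\xi^{A_q}_t)\big]\Big|\le\Gamma(A_q).
\]
At $q=2\log n$ we have $A_q=V$ except with probability $1/n$. Integrating over $q$ and taking the supremum over $f$ completes the proof.
\end{proof}

\section{Cutoff}

It remains to assemble the upper bounds and to prove the lower bounds. It suffices to treat small $\varepsilon$, and we may replace $\varepsilon$ by a fixed multiple of itself.

We first record that $d_A$ is almost decreasing:
\begin{equation}\label{monotone}
d_A(t+s)\le d_A(t)+\PP^{\pi_G}(\xi_s=\emptyset).
\end{equation}
To see this, take the common part of $\pi_G$ and of the conditional law at time $t$. It has mass $1-d_A(t)$. Run it for time $s$ and discard the empty state. This loses mass at most $\PP^{\pi_G}(\xi_s=\emptyset)$. The result lies below both $\pi_G$ and the conditional law at time $t+s$.

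\begin{proof}[Proof of the upper bounds in Theorems \ref{worst} and \ref{full}]
Put
\[
t_0=\varepsilon\log n,\qquad t_1=\big(\tfrac1{c_\lambda}+\varepsilon\big)\log n,\qquad t_2=\big\lceil\big(\tfrac1{2\gamma}+\varepsilon\big)\log n\big\rceil,\qquad t_*=t_0+t_1+t_2,
\]
and let $\mu$ be the law of $\xi^V_{t_2}$. Fix $A\ne\emptyset$, and let $\sigma$ be the first time at which $|\xi^A_t|\ge m$.

By Corollary \ref{grow}, we have $\PP(\sigma\le t_0)\ge c$, and the events $\{\sigma\le t_0\}$ and $\{\xi^A_{t_*}\ne\emptyset\}$ differ by probability $o(1)$. Given the process up to a time $\sigma\le t_0$, the set $\xi^A_{t_0+t_1}$ is dense by Proposition \ref{meet}. Proposition \ref{forget} now shows that the law of $\xi^A_{t_*}$, conditioned on survival, is within $o(1)$ of $\mu$, uniformly in $A$.

The measure $\pi_G$ is a mixture of these conditional laws. So is the conditional law at any time $t\ge t_*$ from any initial set. Therefore $\|\mu-\pi_G\|_{\rm TV}=o(1)$, and the upper bound in Theorem \ref{worst} follows.

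Since $\mu$ is close to $\pi_G$, Corollary \ref{grow}(a) gives
\begin{equation}\label{survive}
\PP^{\pi_G}(\xi_s=\emptyset)=o(1)\qquad\text{for }s\le\log^2n .
\end{equation}
We have $d_V(t_2)=o(1)$, and \eqref{monotone} extends this to $t_2\le t\le t_*$. Later times are already covered.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorems \ref{worst} and \ref{full}]
We distinguish the laws by the number of infected vertices. Consider the duals from all vertices at a common integer time, and let $N$ be the number whose volume ever exceeds $\Lambda$.

By Lemma \ref{fat} with $A=V$, all these $N$ duals are alive at dual time $t^\dagger=\lfloor\log^2n\rfloor$, outside a negligible event. By Corollary \ref{grow}(b), outside a negligible event no others are alive then. So $|\xi^V_{t^\dagger}|$ can be coupled with $N$, and the upper bound shows that the law of $\xi^V_{t^\dagger}$ is within $o(1)$ of $\pi_G$. Lemma \ref{count}(a) now gives
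\begin{equation}\label{equil}
\pi_G\big(B:\ \big||B|-\EE N\big|<n^{1/2+\varepsilon\gamma/2}\big)=1-o(1).
\end{equation}

Let $t=\lfloor(\frac1{2\gamma}-\varepsilon)\log n\rfloor$ and $\rho=ne^{-\gamma t}=n^{1/2+\varepsilon\gamma+o(1)}$. Among the duals that are thin and nonempty at time $t$, let $Z_-$ count those whose volume never exceeds $\Lambda$, and let $Z_+$ count the others.

On $\TT$, the probability that the dual is a singleton at time $t$ with $\vol(t)\le\Lambda/2$ is $e^{-\gamma t}n^{o(1)}$. This follows from \eqref{gamma}, since Lemma \ref{volume}(a) and Corollary \ref{grow}(a) make a larger volume negligibly likely. By the covering coupling and Lemma \ref{cycles}, the expected number of such duals on $G$ is at least $\rho n^{-o(1)}-\Lambda^3$.

From a singleton, the dual dies within one unit of time without giving birth with probability at least $c$. It also exceeds volume $\Lambda$ with probability at least $c$. Thus $\EE Z_\pm\ge\rho n^{-o(1)}$. By Lemma \ref{count}(a), with probability $1-o(1)$,
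\begin{equation}\label{sizes}
Z_\pm\ge\tfrac12\EE Z_\pm\ge\rho n^{-o(1)},\qquad |N-\EE N|\le n^{1/2+o(1)} .
\end{equation}

From full occupancy, duality gives $|\xi^V_t|\ge N+Z_-$ outside a negligible event. By \eqref{equil} and \eqref{sizes}, we get $d_V(t)=1-o(1)$.

For a single initial vertex $x$, put $s=(\frac1{c_\lambda}-\varepsilon)\log n$ and $A=\xi^x_s$. The process on $G$ is the projection of a process on $\TT$ in which an infection is suppressed whenever the image of its target is already infected. Hence
\[
\EE|A|\le\EE|\zeta_s|\le Cn^{1-\varepsilon c_\lambda}.
\]
Restart the clock at time $s$. Let $Z$ be the number of duals from time $t$ that are thin at dual time $t$ and meet $A$ then. Exactly $N-Z_+$ duals are not thin at that time, so
\[
|\xi^A_t|\le N-Z_++Z .
\]
By Lemmas \ref{column}(b) and \ref{cycles}, and by \eqref{delta},
\[
\EE Z\le\Lambda\,\delta(t)\,\EE|A|+\Lambda^3\le\rho\,n^{-\varepsilon c_\lambda+o(1)}+\Lambda^3 .
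\]
Markov's inequality and \eqref{sizes} show that, with probability $1-o(1)$,
\[
|\xi^x_{s+t}|\le\EE N-n^{1/2+\varepsilon\gamma/2}.
\]
The survival probability up to time $s+t$ is at least $c$, so this remains true after conditioning on survival. By \eqref{equil}, $d_{\{x\}}(s+t)=1-o(1)$, uniformly in $x$.

Finally, \eqref{monotone} and \eqref{survive} extend both lower bounds to all earlier times.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AN} M. Aizenman and C. M. Newman. Tree graph inequalities and critical behavior in percolation models. \emph{J. Stat. Phys.} 36 (1984).
\bibitem{CGOV} M. Cassandro, A. Galves, E. Olivieri and M. E. Vares. Metastable behavior of stochastic dynamics: a pathwise approach. \emph{J. Stat. Phys.} 35 (1984).
\bibitem{FJ} J. Fernley and E. Jacob. Percolation of the contact process on the regular tree. arXiv:2609.09972.
\bibitem{HLR} R. He, M. Luczak and N. Ross. Cutoff for the logistic SIS epidemic model with self-infection. Preprint (2024).
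\bibitem{HLW} S. Hoory, N. Linial and A. Wigderson. Expander graphs and their applications. \emph{Bull. Amer. Math. Soc.} 43 (2006).
\bibitem{JLM} B. Jahnel, L. L\"uchtrath and C. M\"onch. Phase transitions for contact processes on sparse random graphs via metastability and local limits. arXiv:2505.22471.
\bibitem{LS} S. Lalley and W. Su. Contact processes on random regular graphs. \emph{Ann. Appl. Probab.} 27 (2017). arXiv:1502.07421.
\bibitem{Liggett} T. M. Liggett. \emph{Stochastic Interacting Systems: Contact, Voter and Exclusion Processes}. Springer, 1999.
\bibitem{LuSly1} E. Lubetzky and A. Sly. Information percolation and cutoff for the stochastic Ising model. \emph{J. Amer. Math. Soc.} 29 (2016).
\bibitem{LuSly2} E. Lubetzky and A. Sly. Universality of cutoff for the Ising model. \emph{Ann. Probab.} 45 (2017).
\bibitem{MS} N. Madras and R. Schinazi. Branching random walks on trees. \emph{Stochastic Process. Appl.} 42 (1992).
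\bibitem{MSZ} G. J. Morrow, R. B. Schinazi and Y. Zhang. The critical contact process on a homogeneous tree. \emph{J. Appl. Probab.} 31 (1994).
\bibitem{Mountford} T. S. Mountford. A metastable result for the finite multidimensional contact process. \emph{Canad. Math. Bull.} 36 (1993).
\bibitem{MV} J.-C. Mourrat and D. Valesin. Phase transition of the contact process on random regular graphs. \emph{Electron. J. Probab.} 21 (2016).
\bibitem{SV} B. Schapira and D. Valesin. Extinction time for the contact process on general graphs. \emph{Probab. Theory Related Fields} 169 (2017).
\bibitem{Schonmann} R. H. Schonmann. Metastability for the contact process. \emph{J. Stat. Phys.} 41 (1985).
\bibitem{Su} W. Su. A metastability result for the contact process on a random regular graph. arXiv:1503.04895.
\bibitem{Wormald} N. C. Wormald. Models of random regular graphs. In \emph{Surveys in Combinatorics, 1999}. Cambridge Univ. Press.
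\end{thebibliography}

\end{document}
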